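\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\title{Quantum knot invariants with finite type weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\maketitle

\begin{abstract}
We determine all knot invariants which arise from a quantum invariant by
perturbing it at a bounded number of places.

Let $V$ be a finite dimensional module over a simple Lie algebra. We allow
any formula which modifies the quantum invariant of $V$ at a bounded number
of crossings, with weights depending on the Gauss diagram of these
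crossings. We prove that a knot invariant given in this way is a finite sum
of products of Vassiliev invariants of bounded order with derivatives of
quantum invariants. The bound on the order is explicit.

This applies to all quantum one-cocycles with Gauss diagram weights,
evaluated on the rotation, on Hatcher's loop or on the scan arc, for a knot
or any of its cables. Such a cocycle can detect non-invertibility only if a
Vassiliev invariant of order at most $d+2$ already does so, where $d$ is the
degree of the weights. In particular Fiedler's HOMFLYPT and Kauffman
cocycles do not detect it, which answers his question.
\end{abstract}

\tableofcontents

\section{Introduction}

We assume that the reader knows the Reshetikhin--Turaev invariants and the
language of chord diagrams, as presented in \cite{K} and \cite{CDM}.

A knot polynomial is a locally constant function on the space of knots. In
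\cite{F1} Fiedler proposed to go one dimension higher. One attaches a
modified state sum to every Reidemeister move, solves the tetrahedron and
cube equations to obtain a one-cocycle, and evaluates the cocycle on a loop
which is canonically attached to the knot. The hope was that the resulting
polynomials would see what quantum invariants miss, above all the
orientation of the knot (\cite[Question 1]{F1}).

The cohomology classes of \cite{F1} later turned out to be trivial, see
\cite[Section 1.2]{F2}. In \cite{F2} Fiedler obtained non-trivial classes by
multiplying the state sums with \emph{weights}, which are Gauss diagram
formulas depending on the whole knot. For his HOMFLYPT cocycle he conjectured
that the value on the rotation is a constant times $v_2(K)P_K$, and that the
comparison of two loops recognises torus knots. He also asked whether the
values for the 3-cable of $K$ detect the non-invertibility of $K$.

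In this paper we describe the values of all cocycles of this kind, for every
simple Lie algebra, every module, every cable and weights of every degree.

We do not solve the tetrahedron equation. We use only that each term of such
a formula looks at few places of the diagram. Take a linear relation between
string links which is satisfied by the quantum invariant. It does not change
how the strands are connected, so it is invisible to a weight which looks
elsewhere. Insert many such relations into a diagram. Then each term leaves
one of them untouched, and hence vanishes. We say that an invariant has
\emph{order at most $m$} if it is killed by $m+1$ relations.

Our main result (Theorem \ref{main}) classifies these invariants. They are
exactly the sums
\[
\sum_{\lambda}\sum_{i=0}^m v_{\lambda,i}(K)\,\partial_h^iZ_\lambda(K),
\]
where $Z_\lambda$ is the quantum invariant of an irreducible summand of the
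module, $q=e^h$, and $v_{\lambda,i}$ is a Vassiliev invariant of order at
most $m-i$. So weights and quantum invariants never interact in a new way,
however the formula mixes them.

The proof is carried out for weight systems and has three steps. First we
split each chord into a part which belongs to the Lie algebra and a nilpotent
part. The two parts commute, and the second one produces the Vassiliev
invariants. Next we show that for the first part one can give a meaning to
additional circles, although the invariant is defined only for knots.
Finally, diagrams with circles are functions on the scheme of solutions of
the four term relation. This scheme is smooth at the Casimir tensor, and its
coordinates produce the derivatives.

\begin{remark}
Andersen and Turaev \cite{AT} studied link invariants which vanish when the
Conway relation is inserted several times. They found that these are given
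by derivatives of the HOMFLYPT polynomial. Their relations change the number
of components, so their hypothesis fails for formulas with Gauss diagram
weights. This is why Vassiliev factors appear in our answer and not in
theirs. For cocycles with constant weight, K.~Chu observed that the value on
the scan arc satisfies the skein relation, see \cite[Section 1.2]{F2}.
\end{remark}

\begin{remark}
The study of weight systems with circles through the invariant theory of
$GL(V)$ is due to Schrijver \cite{S}. The insertion of bubbles is part of
Vogel's algebra of diagrams \cite{V}. Our construction of circles imitates
the reduced trace of an Azumaya algebra.
\end{remark}

\begin{remark}
We do not decide whether Vassiliev invariants detect non-invertibility (see
\cite{Ku} for recent progress). We show that quantum one-cocycles offer no
way around that problem. Our theorem also does not cover the Alexander
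polynomial. There, local perturbations do lead to new invariants, such as
$\rho_1$ in \cite{BV}.
\end{remark}

\section{Basic notions}

\subsection{Singular discs and Vassiliev invariants}

We consider diagrams of oriented long knots up to regular isotopy. The writhe
is denoted by $w$ and the Whitney index by $n$. Let $c_1$ and $c_2$ be the
two positive curls, with Whitney indices $+1$ and $-1$. A \emph{singular
disc} in a diagram is a disc filled with one of the formal differences
\[
X_+-X_-,\qquad c_1-1,\qquad c_2-1 .
\]
Here $X_\pm$ are the two crossings and $1$ is a straight arc. The first
difference is called a double point. All invariants are extended linearly to
formal combinations of diagrams.

Let $\mathcal V_k$ be the span of the products $w^in^jv$, where $v$ is a
complex valued Vassiliev knot invariant of order at most $k-i-j$. This space
is finite dimensional. Its elements vanish on diagrams with $k+1$ singular
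discs.

\subsection{Quantum invariants and their relations}

Let $\g$ be a complex simple Lie algebra with compact form $\mathfrak k$. Fix
an invariant form which is positive on $i\mathfrak k$, and an orthonormal
basis $e_a$ of $i\mathfrak k$. The $e_a$ act by Hermitian operators on every
finite dimensional module. Put $\Omega=\sum_a e_a\otimes e_a$.

Let $V$ be a finite dimensional $\g$-module, with irreducible summands
$V_\lambda$. Let $Z_V$ be its Reshetikhin--Turaev invariant over $\C[[h]]$,
normalised so that a double point gives $h\Omega+O(h^2)$. A long knot acts on
$V_\lambda$ by a scalar $Z_\lambda(K)\in\C[[h]]$.

A \emph{string link diagram} consists of arcs in a rectangle, the $i$-th of
which goes from the $i$-th lower point to the $i$-th upper point. It has no
closed components.

\begin{definition}
A \emph{$V$-relation} is a finite combination $\sum_j a_jT_j$ of string link
diagrams with the same number of strands, with $a_j\in\C((h))$, such that
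$\sum_j a_jZ_V(T_j)=0$.
\end{definition}

\begin{definition}\label{order}
A regular isotopy invariant $F$ of long knots with values in $\C((h))$ has
\emph{order at most $m$ with respect to $V$} if
\begin{itemize}
\item[(a)] $F$ vanishes whenever $m+1$ disjoint discs of a diagram are filled
with $V$-relations;
\item[(b)] there is an integer $e$, called an \emph{excess} of $F$, such that
$F\in h^{k-e}\C[[h]]$ on all diagrams with $k$ singular discs, for all $k$.
\end{itemize}
\end{definition}

Condition (b) says that $F$ expands into Vassiliev invariants, as quantum
invariants do.

\subsection{Chord diagrams}

Let $A_k$ be the space of finite linear combinations of chord diagrams on $k$
oriented strands, modulo the four term relation. We do not impose the one
term relation. By the STU relation, Jacobi diagrams also define elements of
$A_k$. The algebra $A_1$ is commutative, and its elements can be slid along
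any strand, see \cite{CDM}.

Placing $\Omega$ on each chord defines $W_V:A_k\to\End(V^{\otimes k})$. An
element of the kernel is called a \emph{classical relation}. It need not be
homogeneous. For $V=V_\lambda$ and $k=1$ we obtain a character
$W_\lambda:A_1\to\C$.

A \emph{weight system} is any linear function on $A_1$. An element of $A_k$
is \emph{inserted} into a diagram by placing its strands on $k$ disjoint
segments which carry no other chord ends. The order of the segments along the
line is arbitrary.

\begin{definition}
A weight system has \emph{order at most $m$ with respect to $V$} if it
vanishes whenever $m+1$ classical relations are inserted disjointly.
\end{definition}

The product of weight systems is
$(u*u')(D)=\sum_S u(S)\,u'(D\setminus S)$, where $S$ runs over all subsets of
the chords of $D$. We write $\deg^iW_\lambda$ for the weight system
$D\mapsto(\deg D)^iW_\lambda(D)$.

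\subsection{Quantum one-cocycles}\label{cocycles}

Let $Cab_k(K)$ be the blackboard $k$-cable of a long knot diagram. As in
\cite{F2}, we fix an abstract closure of it to a circle and a point at
infinity, so that Gauss diagrams make sense.

\begin{definition}
A \emph{quantum one-cocycle of degree $d$} for $V$ is a one-cocycle for
isotopies, or for regular isotopies, in which the contribution of a
Reidemeister move $p$ is a sum, over finitely many fixed choices of
$G,\ell$ and an intertwiner, of products
\[
G(p)\cdot\ell\big(Z_V(D_p)\big).
\]
Here $D_p$ is the diagram in which the disc of the move is replaced by the
intertwiner, and $\ell$ is a $\C((h))$-linear function. The weight $G(p)$ is
a sum over all sets of at most $d$ further crossings. Each summand depends
only on the type of the move and on the signed Gauss diagram formed by these
crossings, the crossings of the move and the end points of the strands.
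\end{definition}

The partial smoothings of \cite{F2} are such intertwiners, and the cocycles
constructed there have degree at most $3$.

We use three paths, described in \cite{F2}. In the \emph{scan arc} a small
curl is enlarged until it has passed under the whole diagram. The
\emph{rotation} of a long knot about its axis consists of two such passages,
one over and one under the diagram, after which the curl slides back. In
\emph{Hatcher's loop} the point at infinity moves once along the knot,
following the blackboard framing. Each time it passes a crossing, an arc is
swept over or under the diagram. We put $r=1$ for the first two paths and
$r=2$ for the third.

\section{Main results}

\subsection{Invariants of finite order}

\begin{theorem}\label{main}
An invariant $F$ has order at most $m$ with respect to $V$ if and only if
\[
F=\sum_\lambda\sum_{i=0}^m v_{\lambda,i}\,\partial_h^iZ_\lambda
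\qquad\text{with}\qquad v_{\lambda,i}\in\mathcal V_{m-i}\otimes\C((h)),
\]
where $\lambda$ runs over the irreducible summands of $V$.
\end{theorem}

For the trivial module this recovers the Vassiliev invariants of order at
most $m$. For $m=0$ it gives the quantum invariants. The theorem is deduced
from its counterpart for chord diagrams.

\begin{theorem}\label{classical}
Every weight system of order at most $m$ with respect to $V$ is of the form
\[
\sum_\lambda\sum_{i=0}^m u_{\lambda,i}*(\deg^iW_\lambda),
\]
where the weight system $u_{\lambda,i}$ vanishes in all degrees above $m-i$.
\end{theorem}

\subsection{The values of quantum one-cocycles}

\begin{theorem}\label{values}
Let $\rho$ be a quantum one-cocycle of degree $d$ for $V$. Let $F(K)$ be its
value on the rotation of $K$, on Hatcher's loop of $Cab_k(K)$, or on the scan
arc of $Cab_k(K)$. In the last case assume that this value is a regular
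isotopy invariant. Then $F$ has order at most $d+r$ with respect to
$V^{\otimes k}$ (with $k=1$ for the rotation). Hence
\[
F=\sum_{V_\lambda\subset V^{\otimes k}}\ \sum_{i=0}^{d+r}
v_{\lambda,i}\,\partial_h^iZ_\lambda,\qquad
v_{\lambda,i}\in\mathcal V_{d+r-i}\otimes\C((h)).
\]
If $Z_V$ is renormalised by a factor $e^{ch\,w}$, the same holds for
$e^{-chk^2w}F$.
\end{theorem}

\subsection{First applications}

In the following statements we compare diagrams with equal $w$ and $n$. The
statements also hold for cocycles with values in the HOMFLYPT or Kauffman
skein modules. Indeed, these specialise to cocycles for the vector
representations of $sl_N$ or $so_N$, and the specialisations for all large
$N$ determine the value.

\begin{corollary}
If $F$ as in Theorem \ref{values} distinguishes a knot from its inverse, then
so does a Vassiliev invariant of order at most $d+2$. No quantum one-cocycle
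of degree $d\le10$ detects non-invertibility, for any cable.
\end{corollary}

{\em Proof:\/} The $Z_\lambda$ do not depend on the orientation of a knot.
Neither do the complex valued Vassiliev invariants of order at most $12$, by
Kneissler's computation \cite{Kn}. $\Box$

This answers the question on $Cab_3(K)$ in \cite[Section 1.1]{F2} in the
negative, both for Hatcher's loop and for the scan arc.

\begin{corollary}
For $k=1$ and $d\le8$, the values $F$ of a HOMFLYPT or Kauffman one-cocycle
agree on mutant knots.
\end{corollary}

{\em Proof:\/} The two polynomials agree on mutants, and so do the Vassiliev
invariants of order at most $10$ \cite{M}. $\Box$

\begin{corollary}
For $k=1$ and $d\le2$, the values of a HOMFLYPT one-cocycle on the rotation
and on Hatcher's loop are determined by the HOMFLYPT polynomial. In
particular they do not recognise torus knots.
\end{corollary}

{\em Proof:\/} The Vassiliev invariants of order at most $4$ are determined
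by the HOMFLYPT polynomial \cite{L}. The torus knot $T(2,5)$ shares this
polynomial with the hyperbolic knot $10_{132}$, suitably mirrored. $\Box$

\section{Proofs}

\subsection{The Casimir tensor is rigid}

In this subsection and the next, $V$ is irreducible and non-trivial, and
$N=\dim V$. We regard $\g$ as a subalgebra of $\End V$. Let $E$ be the space
of symmetric tensors in $\End V\otimes\End V$. The group $GL(V)$ acts on $E$,
and its Lie algebra acts by $X\cdot t=[X\otimes1+1\otimes X,t]$. Let
$Y\subset E$ be the subscheme defined by the four term equation
\[
[t_{12}+t_{13},t_{23}]=0 .
\]
It contains the points $s\Omega+u\,1\otimes1$ for all $s,u\in\C$.

\begin{lemma}\label{rigid}
The $GL(V)$-orbit of $\Omega$ is closed, and
\[
T_\Omega Y=(\End V)\cdot\Omega\ \oplus\ \C\,\Omega\ \oplus\ \C\,1\otimes1 .
\]
\end{lemma}

{\em Proof:\/} If the orbit were not closed, then by Kempf's theorem
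\cite{Ke} the stabiliser of $\Omega$ would lie in a proper parabolic
subgroup. But the stabiliser acts irreducibly on $V$.

Let $\delta=\sum\delta'\otimes\delta''\in E$. The linearised equation is
\begin{equation}\label{lin}
\sum\delta'\otimes(\delta''\cdot\Omega)+\sum_a e_a\otimes(e_a\cdot\delta)=0 .
\end{equation}
It shows that each $e_a\cdot\delta$ lies in the $\g$-submodule
$(\End V)\cdot\Omega$. By complete reducibility
$\delta=X\cdot\Omega+\delta_0$, where $\delta_0$ is $\g$-invariant. Now
$\delta_0$ also solves (\ref{lin}), and for it the second sum vanishes. Using
the symmetry of $\delta_0$ we get
$\delta_0\in\mathfrak s\otimes\mathfrak s$, where
$\mathfrak s=\{X: X\cdot\Omega=0\}$.

An element of $\mathfrak s$ normalises $\g$, so it acts on $\g$ by an inner
derivation. By Schur's lemma $\mathfrak s=\g\oplus\C1$. The invariant
symmetric tensors in $\mathfrak s\otimes\mathfrak s$ are spanned by $\Omega$
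and $1\otimes1$. The sum is direct, as one sees from the functions
$\tr t$ and $\tr t^2$. $\Box$

\subsection{Chord diagrams with circles}

Consider chord diagrams on one line and any number of oriented circles. A
\emph{general relation} is a combination of chord diagrams which is killed by
$W_V$ and whose skeleta consist of circles and of arcs joining given inputs
to given outputs in any way. Let $W_{s,u}(D)\in\C[s,u]$ be the scalar
obtained by placing $s\Omega+u\,1\otimes1$ on each chord of $D$.

\begin{proposition}\label{circles}
Let $\sigma$ be a function on these diagrams which satisfies the four term
relation and vanishes whenever $m+1$ general relations are inserted
disjointly. Then $\sigma$ is a linear combination of the Taylor coefficients
of $W_{s,u}$ at $(1,0)$ of order at most $m$.
\end{proposition}

{\em Proof:\/} The antisymmetriser on $N+1$ strands is a general relation,
and it equals its own $(m+1)$-st power. So $\sigma$ kills it. Let $O$ be the
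operation of adding a circle without chords. Closing up the antisymmetriser
shows that $\sigma$ kills $O(O-1)\cdots(O-N)$. It also kills $(O-N)^{m+1}$.
Hence it kills $O-N$.

Placing a variable $t\in E$ on all chords turns a diagram into an equivariant
polynomial map $E\to\End V$. By the first fundamental theorem for $GL(V)$,
these maps span $M=(\C[E]\otimes\End V)^{GL(V)}$. By the second fundamental
theorem, all linear relations between them come from $O-N$ and from the
antisymmetriser. So $\sigma$ is a linear function on $M$.

Let $\mathfrak y$ be the ideal of $Y$ and let $\mathfrak a$ be the ideal of
the orbit of $\Omega$. The ideal $\mathfrak a$ is generated by the matrix
entries of equivariant maps $E\to\End(V^{\otimes k})$ which vanish at
$\Omega$. By the first fundamental theorem these maps come from general
relations. Since $GL(V)$ is reductive, an invariant element of
$\mathfrak a^{m+1}\otimes\End V$ is a sum of contractions of $m+1$ such maps
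with one further equivariant map. So it is killed by $\sigma$. In the same
way the four term relation shows that $\sigma$ kills the invariant elements
of $\mathfrak y\otimes\End V$. Taking invariants is exact. Therefore $\sigma$
kills every element of $M$ which lies in
$(\mathfrak y+\mathfrak a^{m+1})\otimes\End V$.

Let $S\subset GL(V)$ be a smooth subvariety through the identity, with
tangent space complementary to that of the stabiliser of $\Omega$. By Lemma
\ref{rigid} the map
\[
S\times\C^2\to Y,\qquad (g,s,u)\mapsto g(s\Omega+u\,1\otimes1)
\]
is an isomorphism on tangent spaces at $(1,1,0)$. Its source is smooth, so it
is an isomorphism on completed local rings. The orbit is smooth of dimension
$\dim S$, so $\mathfrak a$ becomes the ideal $(s-1,u)$.

Now suppose that the restriction of $x\in M$ to the plane of the
$s\Omega+u\,1\otimes1$ lies in $(s-1,u)^{m+1}$. By equivariance $x$ vanishes
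at $\Omega$ on the scheme defined by $\mathfrak y+\mathfrak a^{m+1}$, and
then at every point of the orbit. The orbit is closed, so it is the support
of that scheme. Hence $\sigma(x)=0$. Thus $\sigma$ depends only on the
$m$-jet of $W_{s,u}$. $\Box$

\subsection{Splitting the chords}\label{split}

We return to an arbitrary module $V$ and begin the proof of Theorem
\ref{classical}. Relations depend only on the set of irreducible summands of
$V$, so we assume that each summand occurs once. Let $\sigma$ be a weight
system of order at most $m$. For $x,y\in A_k$ we write $x\equiv y$ if
$\sigma$ takes the same value on $x$ and $y$, however they are inserted into
a diagram.

\medskip
\emph{Reduction to one character.} Group together the summands which have the
same character $W_\lambda$. The common kernel of the characters consists of
relations, so it is nilpotent in $A_1/\!\equiv$. Hence there are orthogonal
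idempotents $\varepsilon\in A_1/\!\equiv$ with sum $1$, one for each group,
on which the characters of that group take the value $1$.

If $x\in A_k$ is a relation for the sum of one group, then
$\varepsilon^{\otimes k}x$ is a relation for $V$. Moreover $\varepsilon$
slides along the line. So $D\mapsto\sigma(\varepsilon D)$ has order at most
$m$ with respect to the sum of that group. We may therefore assume that all
summands of $V$ have the same character $W$.

If one summand is trivial then all are, as an isolated chord shows. Then each
chord is a relation and $\sigma$ vanishes above degree $m$, so we are done.
From now on the summands are non-trivial.

\medskip
\emph{The Casimir operator.} We denote the two ends of a chord by the same
letter $e_a$. If $x$ is a stretch of the line, we put
\[
\ad_ax=e_ax-xe_a,\qquad Cx=\ad_a\ad_ax .
\]
Thus $C$ and its powers are elements of $A_2$, where the product is reversed
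on the second strand. Identities between such operators are meant in $A_k$,
so they hold for any position of the strands. The four term relation says
that $C$ commutes with each $\ad_b$.

Under $W_V$ the element $C$ becomes the Casimir operator of $\End V$. Let
$\varphi$ be its minimal polynomial. It has simple roots, among them $0$ and
the eigenvalue $c\ne0$ on $\g$. As $\varphi(C)$ is a relation, we have
\begin{equation}\label{nil}
\varphi(C)^{m+1}\equiv0 .
\end{equation}
Let $f_0$ and $f_c$ be polynomials which represent the idempotents of
$\C[z]/\varphi^{m+1}$ belonging to the roots $0$ and $c$. Note that $f_c$ is
divisible by $z^{m+1}$.

Applying $C$ to a leg of a Jacobi diagram inserts a bubble into that leg. By
the IHX relation a bubble can be moved across a trivalent vertex \cite{V}. So
bubble insertion is a well defined operation $T$ on each connected component,
and $\varphi(T)^{m+1}\equiv0$ by (\ref{nil}). For a chord $t$ we put
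\[
t'=f_c(T)\,t,\qquad t''=t-t' .
\]
For a combination of chord diagrams $D$ we let $D'$ and $D''$ be obtained by
replacing each chord $t$ by $t'$, respectively $t''$.

The commutator of two adjacent chord ends is a tripod, and a polynomial in
$T$ on one edge of a tripod can be moved to any other edge. Since $f_c(T)$ is
idempotent modulo $\equiv$, this has three consequences.
\begin{itemize}
\item The ends of $t'$ commute with the ends of $t''$.
\item The maps $D\mapsto D'$ and $D\mapsto D''$ respect the four term
relation.
\item On Jacobi diagrams, $D\mapsto D'$ applies $f_c(T)$ to each connected
component.
\end{itemize}
Moreover $W_V(t')=\Omega$. So $t''$ is a relation, and $x'$ is a relation
whenever $x$ is.

Write each chord of $D\in A_1$ as $t''+t'$ and move all ends of the second
kind to the right. We get
\[
D\equiv\sum_S S''\cdot(D\setminus S)' ,
\]
and the terms with $|S|>m$ vanish. Choose a homogeneous basis $y_\alpha$ of
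$A_1$ in degrees at most $m$, with dual weight systems $u_\alpha$. Then
\begin{equation}\label{product}
\sigma=\sum_\alpha u_\alpha*\sigma_\alpha,\qquad
\sigma_\alpha(D)=\sigma(y_\alpha''\cdot D').
\end{equation}
The weight system $\sigma_\alpha$ has order at most $m-\deg y_\alpha$, and it
has the following additional property.
\begin{itemize}
\item[(P)] Its value does not change if a chord $t$ is replaced by
$f_c(T)\,t$.
\end{itemize}

\subsection{Creating circles}

In this subsection $\sigma$ is a weight system of order at most $m'\le m$
with property (P). The sign $\equiv$ now refers to this $\sigma$. Put
$\pi=f_0(C)$ and write $\pi(x)=\sum_i a_ixb_i$. By (\ref{nil}) we have
$\pi^2\equiv\pi$.

Under $W_V$ the operator $\pi$ becomes the projection of $\End V$ onto its
invariants. On $\End V_\lambda$ it is the trace divided by $\dim V_\lambda$,
and it is zero on maps between different summands.

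\begin{lemma}\label{central}
$\ad_b\,\pi=\pi\,\ad_b\equiv0$.
\end{lemma}

{\em Proof:\/} The element $\ad_b\pi$ is a relation on three strands, the
third of which carries the other end of the chord $b$. By (P) we may replace
the end $e_b$ by $f_c(C)e_b$. This is a combination of iterated commutators
of chord ends. Each of them involves at least $m+2$ different chords, because
$z^{m+1}$ divides $f_c$.

So $\ad_b\pi$ becomes a combination of products of operators $\ad$, followed
by $\pi$. Since $\pi$ is idempotent and commutes with every $\ad$, we may put
a copy of $\pi$ next to each factor. For each chord choose one of its ends
among these factors. This factor, its copy of $\pi$ and the other end of the
chord form a copy of the relation $\ad\,\pi$. Different chords give disjoint
copies, and there are more than $m$ of them. $\Box$

The lemma says two things. A block $\pi(x)$ commutes with every chord end, so
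it can be moved to any place on the line, also into or out of another block.
And $\pi(x)$ does not change under cyclic permutations of the chord ends in
$x$.

Put $\theta=\sum_i a_i\pi(b_i)\in A_1$. Lemma \ref{central} gives
$\sum_i e\,a_i\otimes b_i\equiv\sum_i a_i\otimes b_i\,e$ for every chord end
$e$. By induction on the number of chord ends in $y$ we get
\begin{equation}\label{merge}
\sum_i a_i\,\pi(b_iy)\equiv y\,\theta .
\end{equation}

\begin{lemma}\label{same}
All summands of $V$ have the same dimension $N$ and the same classical
relations, and $W(\theta)=N^{-2}$.
\end{lemma}

{\em Proof:\/} On $V_\lambda\otimes V_\lambda$ the tensor
$\sum a_i\otimes b_i$ is the flip divided by $\dim V_\lambda$. Hence
$W(\theta)=(\dim V_\lambda)^{-2}$ for each $\lambda$.

For $x\in A_k$ let $\bar x$ be obtained by reversing the order of the chord
ends on each strand and conjugating the coefficients. Then
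$W_{V_\lambda}(\bar x)$ is the adjoint of $W_{V_\lambda}(x)$. Apply $\pi$ to
each strand of $x\bar x$ and put the $k$ blocks on one line. This gives an
element of $A_1$ on which $W$ takes the value
\[
N^{-k}\tr\big(W_{V_\lambda}(x)\,W_{V_\lambda}(x)^*\big)
\]
for every $\lambda$. It vanishes exactly when $x$ is a relation for
$V_\lambda$. $\Box$

The element $N^2\theta-1$ is a relation, hence nilpotent modulo $\equiv$. The
binomial series therefore gives $\nu\in A_1$ with
\[
\nu^2\theta\equiv1,\qquad W(\nu)=N .
\]
We extend $\sigma$ to diagrams with circles as follows. Cut each circle open
to a word $x$ of chord ends, and put the block $\nu\pi(x)$ on the line. By
Lemma \ref{central} the value depends neither on the cuts nor on the places
of the blocks. The extension $\tilde\sigma$ satisfies the four term relation.

\begin{lemma}\label{extension}
$\tilde\sigma$ vanishes whenever $m'+1$ general relations for one summand
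$V_\lambda$ are inserted disjointly.
\end{lemma}

{\em Proof:\/} Put $\tau=\nu\sum_i a_i\otimes b_i\in A_2$. It is symmetric in
its two strands, since all powers of $C$ are. We claim that for
$\tilde\sigma$, inserting $\tau$ on two segments is the same as reconnecting
them, so that the input of each goes to the output of the other. There are
three cases.
\begin{itemize}
\item Both segments are on the line, with a stretch $x$ between them. Both
operations replace $x$ by $\nu\pi(x)$.
\item Both are on one circle and divide it into $x$ and $y$. Inserting $\tau$
gives $\nu\pi(x\,\nu\pi(y))\equiv\nu\pi(x)\,\nu\pi(y)$. This is the value for
two circles.
\item One segment is on a circle $y$ and the other is on a different
component. Inserting $\tau$, and moving the block of the circle to the other
segment, produces there $\nu^2\sum_i a_i\pi(b_iy)$. By (\ref{merge}) this is
$y$, which is the result of reconnecting.
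\end{itemize}

Let $x$ be a general relation for $V_\lambda$ with $k$ inputs. We may assume
$k\ge1$ by adding a short segment of the line. Replace its circles by blocks
on the first strand. Write its permutations as products of transpositions and
replace these by $\tau$. This does not change $\tilde\sigma$, and it gives an
element $x_0\in A_k$ with $W_{V_\lambda}(x_0)=W_{V_\lambda}(x)=0$. By Lemma
\ref{same}, $x_0$ is a relation for every summand.

Now multiply $x_0$ by $\tau_{12}^2\cdots\tau_{1k}^2$. This does not change
$\tilde\sigma$ either, since the square of a transposition is the identity.
The product is a relation for $V$, because $\tau$ vanishes on
$V_\lambda\otimes V_\mu$ for $\lambda\ne\mu$. So $m'+1$ general relations can
be replaced by $m'+1$ disjoint classical relations. $\Box$

\medskip
{\em Proof of Theorem \ref{classical}:\/} Apply Lemma \ref{extension} and
Proposition \ref{circles} to each $\sigma_\alpha$ in (\ref{product}). On
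diagrams without circles
\[
W_{s,u}(D)=\sum_S u^{|S|}\,s^{\deg D-|S|}\,W(D\setminus S).
\]
Let ${\bf 1}_j$ be the weight system equal to $1$ on all diagrams of degree
$j$ and to $0$ on all others. Then $\sigma_\alpha$ is a combination of the
${\bf 1}_j*(\deg^iW)$ with $i+j\le m-\deg y_\alpha$. The product
$u_\alpha*{\bf 1}_j$ is concentrated in degree $\deg y_\alpha+j\le m-i$.
$\Box$

\subsection{From weight systems to knot invariants}

We use the following theorem of Drinfeld and Le--Murakami (\cite{LM}, see
also \cite[Chapter XX]{K}). There is a series
$\Xi\in\End(V^{\otimes k})[[h]]$ with constant term $1$ such that, for every
string link $L$, the operator $\Xi^{-1}Z_V(L)\,\Xi$ is the image under $W_V$
of the framed Kontsevich integral of $L$, each chord being multiplied by $h$.

A string link with $j$ double points, multiplied by $h^{-j}$, is called
\emph{normalised}.

\begin{lemma}\label{lift}
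Let $x\in A_k$ be a classical relation. Let $y_0$ be a complex combination of
normalised string links whose chord diagrams give $x$. Then there is a finite
$\C[[h]]$-combination $y_1$ of normalised string links such that $y_0-hy_1$
is a $V$-relation.
\end{lemma}

{\em Proof:\/} Put $H=W_V(A_k)$. Let $\mathcal L$ be the $\C[[h]]$-span of
the operators $\Xi^{-1}Z_V(L)\,\Xi$ for all normalised $L$. Each of them lies
in $H[[h]]$, and its constant term is $W_V$ of the chord diagram of $L$. By
Nakayama's lemma $\mathcal L=H[[h]]$. The operator of $y_0$ has constant term
$W_V(x)=0$, so it lies in $h\mathcal L$. $\Box$

\medskip
{\em Proof of Theorem \ref{main}:\/} Let $v\in\mathcal V_j$ with $i+j\le m$.
We first show that
\begin{equation}\label{model}
h^j\,v\,(h\partial_h)^iZ_\lambda
\end{equation}
has order at most $m$ and excess $0$.

Any string link diagram differs from the trivial one by a combination of
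diagrams with a singular disc. Hence, as a function of the fillings of some
discs, $v$ is a sum of functions each depending on at most $j$ fillings. If
$m+1$ discs carry relations, then in each summand at least $i+1$ relations
act only on $Z_\lambda$. After replacing $h$ by $sh$ in $Z_\lambda$, each of
them contributes a factor $s-1$. So all derivatives at $s=1$ of order at most
$i$ vanish, which proves (a). Likewise, of $k$ singular discs at least $k-j$
act only on $Z_\lambda$, and each contributes a factor $h$. This proves (b).

Conversely, let $F$ have order at most $m$ and excess $e$. A \emph{bead} is a
disc filled with $c_1-c_2$. It is a difference of two singular discs, and it
is also a $V$-relation. For a chord diagram $D$ of degree $k$, let
$\sigma_l(D)$ be the coefficient of $h^{k+l-e}$ in the value of $F$ on a
diagram with $l$ beads and with $k$ double points which realise $D$.

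This is well defined. Two such diagrams are related by regular isotopies,
crossing changes and insertions of curls, and the last two operations change
$F$ by a multiple of $h^{k+l+1-e}$. As usual, $\sigma_l$ satisfies the four
term relation.

Insert $m+1-l$ classical relations into a chord diagram. Realise the result
by a singular long knot in which the relations lie in disjoint discs. Replace
them by the $V$-relations of Lemma \ref{lift} and add $l$ beads. The value of
$F$ is zero. The terms containing some $hy_1$ do not contribute to its
leading coefficient. Hence $\sigma_l$ has order at most $m-l$, and
$\sigma_l=0$ for $l>m$.

By Theorem \ref{classical}, $\sigma_l$ is a sum of terms
$u*(\deg^iW_\lambda)$, where $u$ is concentrated in one degree $j$ and
$i+j+l\le m$. By Kontsevich's theorem, $u$ is the symbol of an invariant
$v\in\mathcal V_j$ which does not involve $n$. Consider
\[
\frac{h^{j+l-e}}{2^l\,l!}\;v\,n^l\,(h\partial_h)^iZ_\lambda .
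\]
It has order at most $m$ and excess $e$. By the product rule for singular
discs, its symbol with $l$ beads is $u*(\deg^iW_\lambda)$, and its symbols
with any other number of beads vanish. Subtracting such invariants from $F$,
we arrange that all $\sigma_l$ are zero.

Modulo diagrams with one more singular disc, $(c_1-1)+(c_2-1)$ is a curl with
a double point, and $(c_1-1)-(c_2-1)$ is a bead. So the vanishing of all
$\sigma_l$ means that $e-1$ is an excess of the remainder.

We repeat the procedure. At each step we subtract a complex combination of
finitely many fixed invariants (\ref{model}), multiplied by a higher power of
$h$. The coefficients converge in $\C((h))$, and the remainder tends to zero.
$\Box$

\subsection{One-cocycles have finite order}

{\em Proof of Theorem \ref{values}:\/} Choose disjoint discs in the diagram
of $K$ and fill them with string links $T_1,T_2,\dots$. Call a disc
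\emph{disturbed} while the path moves a branch or a curl across it, or while
the point at infinity is inside it. Otherwise it is just carried along with
the diagram.

The value $F$ does not change if the path is replaced by a homotopic one. So
we may shrink the discs and let each sweeping arc or sliding curl pass them
one after the other. For the scan arc and the rotation at most one disc is
disturbed at a time. For Hatcher's loop at most two are: one containing the
point at infinity, and one being passed. The moves made while certain discs
are disturbed do not depend on the fillings of the other discs.

Expand all weights. Then $F$ is a sum of terms, each given by a move and by a
set of at most $d$ crossings. Say that a disc is \emph{involved} in a term if
it is disturbed at the time of the move or contains one of these crossings.
At most $d+r$ discs are involved. Collecting terms, we get $F=\sum_UF_U$,
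where $U$ is the set of involved discs.

Let $j\notin U$. The filling $T_j$ affects neither the list of terms in $F_U$
nor their weights, because all string links connect their end points in the
same way. It enters only through $Z_V(Cab_k(T_j))=Z_{V^{\otimes k}}(T_j)$,
and it does so linearly.

Hence $F_U$ vanishes if a disc outside $U$ carries a relation for
$V^{\otimes k}$. This proves (a) for $m=d+r$. A singular disc outside $U$
contributes a factor $h$. Only finitely many intertwiners, functions $\ell$
and values of summands of weights occur, so their poles are bounded. This
proves (b). The formula now follows from Theorem \ref{main}.

After a renormalisation each term acquires a factor $e^{ch\,w(D_p)}$. The
difference $w(D_p)-k^2w(K)$ does not depend on the fillings outside $U$, so
the same proof applies to $e^{-chk^2w}F$. $\Box$

\subsection{Open questions}

\begin{question}
What are the invariants of finite order with respect to the Alexander
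polynomial? There the eigenvalue $c$ is zero, and the splitting of
Subsection \ref{split} is not available. Can such an invariant detect
non-invertibility?
\end{question}

\begin{question}
For each $N$, Theorem \ref{values} places both sides of Fiedler's conjectured
formula for the rotation \cite[Conjecture 1]{F2} in one finite dimensional
space. Can the coefficients $v_{\lambda,i}$ be read off directly from a
solution of the tetrahedron equation?
\end{question}

\begin{question}
For a satellite knot there are further loops, which twist along the
incompressible tori. Are the values of quantum one-cocycles on these loops
determined by quantum and Vassiliev invariants of the pieces?
\end{question}

\begin{thebibliography}{CDM}
\bibitem[AT]{AT} J. E. Andersen, V. Turaev, \emph{Higher skein modules},
arXiv:math/9812071.
\bibitem[BV]{BV} D. Bar-Natan, R. van der Veen, \emph{A perturbed-Alexander
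invariant}, Quantum Topol. 15 (2024).
\bibitem[CDM]{CDM} S. Chmutov, S. Duzhin, J. Mostovoy, \emph{Introduction to
Vassiliev knot invariants}, Cambridge University Press, 2012.
\bibitem[F1]{F1} T. Fiedler, \emph{Knot polynomials via one parameter knot
theory}, arXiv:math/0612115.
\bibitem[F2]{F2} T. Fiedler, \emph{Quantum one-cocycles for knots},
arXiv:1304.0970.
\bibitem[K]{K} C. Kassel, \emph{Quantum groups}, Graduate Texts in
Mathematics 155, Springer, 1995.
\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of
Math. 108 (1978), 299--316.
\bibitem[Kn]{Kn} J. Kneissler, \emph{The number of primitive Vassiliev
invariants up to degree twelve}, arXiv:q-alg/9706022.
\bibitem[Ku]{Ku} G. Kuperberg, \emph{Odd Vassiliev invariants vanish at four
loops}, arXiv:2608.11334.
\bibitem[LM]{LM} T. Q. T. Le, J. Murakami, \emph{The universal
Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math.
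102 (1996), 41--64.
\bibitem[L]{L} J. Lieberum, \emph{The number of independent Vassiliev
invariants in the Homfly and Kauffman polynomials}, Doc. Math. 5 (2000),
275--299.
\bibitem[M]{M} J. Murakami, \emph{Finite type invariants detecting the mutant
knots}, in: Knot Theory (dedicated to K. Murasugi), Osaka, 2000, 258--267.
\bibitem[S]{S} A. Schrijver, \emph{Connection matrices and Lie algebra weight
systems for multiloop chord diagrams}, arXiv:1412.6932.
\bibitem[V]{V} P. Vogel, \emph{Algebraic structures on modules of diagrams},
J. Pure Appl. Algebra 215 (2011), 1292--1339.
\end{thebibliography}

\end{document}
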